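\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FAIL}{\operatorname{FAIL}}

\title{Multiobjective Hypergraph Min-Cut via Greedy Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a hypergraph with $n$ vertices, $m$ hyperedges, $k$ cost functions and $k$ budgets, we wish to find a cut that meets every budget. Chandrasekaran, Chekuri, and Zhu recently gave a randomized algorithm for this problem with success probability at least $n^{-2k}$ and expected run-time $(m+1)^{5k\log_2 n}$. We give a simpler proof of their theorem, in which the algorithm is deterministic and meets the same time bound. The proof consists of one greedy packing lemma and the pigeonhole principle. Changing one step of the algorithm also recovers their PTAS.
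\end{abstract}

\section{Introduction}
We revisit the problem of finding a hypergraph cut that is cheap under several cost functions at once. Let $H=(V,E)$ be a hypergraph with $n$ vertices and $m$ hyperedges. For $U\subseteq V$, let $\delta(U)$ be the set of hyperedges that meet both $U$ and $V\setminus U$. A \emph{cut} is a set $\delta(U)$ with $\emptyset\ne U\subsetneq V$, and a \emph{singleton cut} is a set $\delta(v):=\delta(\{v\})$. We write $c(F)$ for $\sum_{e\in F}c(e)$.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{$k$-Objective Hypergraph Budgeted-Cut.}

\textbf{Given:} A hypergraph $H=(V,E)$, costs $\bar c=(c_1,\dots,c_k)$ with $c_i:E\to\Z_{\ge0}$, and budgets $\bar b=(b_1,\dots,b_k)\in\Z_{\ge0}^k$.

\textbf{Goal:} Find a \emph{budget-feasible} cut, i.e., a cut $F$ with $c_i(F)\le b_i$ for all $i\in[k]$, or report that there is none.
\end{minipage}}
\end{center}

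\noindent The min-cut version, which minimizes $\max_i c_i(F)$, follows by binary search on a common budget.

\paragraph{Graphs.}
For fixed $k$, Armon and Zwick \cite{AZ06} solved the problem on graphs in polynomial time by listing the near-minimum cuts under a combined cost function. Random contraction algorithms for graphs and for hypergraphs of constant rank came later \cite{Kar16,AMR17,BCX23}.

\paragraph{Hypergraphs.}
With hyperedges of unbounded size, near-minimum cuts can be too numerous to list. Chandrasekaran, Chekuri, and Zhu \cite{CCZ26} obtained the first quasi-polynomial time algorithm in this setting. It samples a hyperedge and contracts it. If that fails, then with a carefully chosen probability it deletes the hyperedge and lowers the budgets. The analysis solves one recurrence for the success probability and another for the expected size of the recursion tree. They also gave a PTAS, with a separate algorithm and analysis. We know of no other proofs of these results.

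\subsection{Results}
Our main result is a short proof of the following theorem.

\begin{theorem}[Quasi-polynomial Time Algorithm]\label{thm:qp}
There is a deterministic algorithm for $k$-Objective Hypergraph Budgeted-Cut that outputs a budget-feasible cut whenever one exists, outputs $\FAIL$ otherwise, and runs in time $O\big((m+1)^{5k\log_2 n}\big)$.
\end{theorem}

This implies the main theorem of \cite[Theorem 1.1]{CCZ26}. The success probability rises from $n^{-2k}$ to $1$, and the time bound holds in the worst case rather than in expectation. The same argument gives their second theorem.

\begin{theorem}[PTAS]\label{thm:ptas}
For every $\varepsilon\in(0,1)$, there is a randomized algorithm with run-time $O(km^2n^2)$ whose output is either $\FAIL$ or a cut $F$ with $c_i(F)\le(1+\varepsilon)b_i$ for all $i\in[k]$. If the instance has a budget-feasible cut, then the output is a cut with probability at least $n^{-6k\ln(1+1/\varepsilon)}$.
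\end{theorem}

For comparison, \cite[Theorem 1.2]{CCZ26} has success probability $n^{-O(k\log(k/\varepsilon))}$ and a factor $2^{O(k)}$ in its run-time. The applications in \cite{CCZ26}, to size-constrained cuts, approximate Pareto fronts and connectivity interdiction, use the two theorems as black boxes, so the algorithms given here can be substituted in them.

\subsection{Techniques}
Let $F$ be a budget-feasible cut, and suppose that no singleton cut is budget-feasible. Then some budget $b_j$ is violated by at least $n/k$ singletons. We greedily distribute the hyperedges among $b_j+1$ bins, using each $e$ at most $c_j(e)$ times, so that every bin covers a third of these vertices. Since $c_j(F)\le b_j$, some bin contains no hyperedge of $F$. Contracting that entire bin preserves $F$ and removes at least $n/(6k)$ vertices. Only $m+1$ of the bins can be different, so we try them all, and the recursion has depth $O(k\log n)$.

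There is no deletion branch, the budgets never change, and spanning hyperedges need no separate treatment. Neither recurrence of \cite{CCZ26} is needed.

\paragraph{Earlier ideas.}
Testing the singletons and working with the most frequently violated budget is taken from \cite{CCZ26}, which traces it to \cite{Kar16,AMR17,BCX23}. Packing as a substitute for random contraction goes back to tree packing \cite{Kar00}. The closest work of that kind is by Cong, Xu, and Zhao \cite{CXZ26}, who pack bases of a truncated matroid and contract most of one base. Allowing $O(\log n)$ guesses, each of which shrinks the vertex set by a constant factor, is an idea from randomized algorithms for hedge cuts \cite{GKP17,FGKLS25}.

The greedy rule is a variant of rules used in fair division with submodular valuations. Handing out large items first and aiming for the threshold $1/3$ appear in Ghodsi et al.\ \cite{GHSSY18}. Greedy allocation by marginal gain up to a threshold appears in Chekuri et al.\ \cite{CKKM23} and Boehmer \cite{Boe26}. What we add is a version that is measured against vertex degrees and has few distinct bins, together with its use for budgeted cuts. The proofs below do not rely on any cited result.

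\subsection{Preliminaries}
We assume $n\ge 2$ and $m\ge2$ for the input; with at most one hyperedge, checking the singleton cuts settles the problem. Arithmetic operations have unit cost, and all numbers that arise have polynomial length. Hyperedges with fewer than two vertices, called \emph{loops}, lie in no cut and are discarded. Hence $e\in\delta(v)$ if and only if $v\in e$.

A set $M\subseteq E$ \emph{covers} the vertices that lie in its hyperedges. The \emph{contraction} $H/M$ is obtained by shrinking each connected component of $(V,M)$ to one vertex and discarding loops. The remaining hyperedges keep their names and costs.

\begin{proposition}\label{prop:contract}
Let $M\subseteq E$.
\begin{enumerate}[label=(\roman*),nosep]
\item The cuts of $H/M$ are exactly the cuts of $H$ that are disjoint from $M$.
\item If $M$ covers $x$ vertices, then $H/M$ has at most $|V|-x/2$ vertices.
\end{enumerate}
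\end{proposition}
\begin{proof}
The set $\delta(U)$ is disjoint from $M$ if and only if $U$ is a union of components of $(V,M)$. Such sets $U$ correspond to the vertex subsets of $H/M$, and corresponding sets are crossed by the same hyperedges. This gives (i). For (ii), each covered vertex lies in a component of size at least two, so there are at most $(|V|-x)+x/2$ components.
\end{proof}

\section{Covering Singleton Infeasible Sets}
Both algorithms rest on the following lemma.

\begin{lemma}[Greedy Packing]\label{lem:pack}
Let $c:E\to\Z_{\ge0}$ and $b\in\Z_{\ge0}$, and let $I$ be a non-empty set of vertices with $c(\delta(v))>b$ for all $v\in I$. Then there are sets $M_0,\dots,M_b\subseteq E$, called \emph{bins}, such that
\begin{enumerate}[label=(\roman*),nosep]
\item each hyperedge $e$ lies in at most $c(e)$ bins;
\item each bin covers at least $|I|/3$ vertices of $I$;
\item there are at most $m+1$ distinct bins, and they can be listed with their multiplicities in time $O(m^2n)$.
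\end{enumerate}
\end{lemma}

\begin{proof}
Start with empty bins. A bin is \emph{open} while it covers fewer than $|I|/3$ vertices of $I$. The \emph{gain} of a hyperedge $e$ in a bin is the number of vertices of $e\cap I$ that the bin does not yet cover. The rule is as follows.
\begin{quote}
Take the hyperedges in non-increasing order of $|e\cap I|$. Put $e$ into the $c(e)$ open bins in which its gain is largest, or into all open bins if there are fewer than $c(e)$.
\end{quote}
Property (i) is immediate.

For (ii), suppose that some bin $M_s$ is still open at the end. Let $Y$ be the set of vertices of $I$ that it leaves uncovered, so $|Y|>2|I|/3$. Consider a hyperedge $e$ that meets $Y$. It was not put into $M_s$, although $M_s$ was open and offered it a gain of at least $|e\cap Y|$. So $e$ was put into exactly $c(e)$ bins, with gain at least $|e\cap Y|$ in each. Therefore
\[
\sum_{t=0}^{b}\ \sum_{e\in M_t}|e\cap Y|
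=\sum_{e\in E}c(e)\,|e\cap Y|
=\sum_{v\in Y}c(\delta(v))
\ge(b+1)\,|Y|.
\]
The bin $M_s$ contributes $0$ to the left side, so some bin $M_t$ has
\[
\sum_{e\in M_t}|e\cap Y|>|Y|.
\]
This bin contains at least two hyperedges. The gains of its hyperedges add up to more than $|Y|$, so it covers more than $2|I|/3$ vertices of $I$.

On the other hand, $M_t$ was open just before its last hyperedge arrived, so it then covered fewer than $|I|/3$ vertices of $I$. In particular, its first hyperedge has fewer than $|I|/3$ vertices in $I$. By the ordering, so does its last. Hence $M_t$ covers fewer than $2|I|/3$ vertices of $I$, a contradiction.

For (iii), store identical bins as one group with a multiplicity, starting from a single group of $b+1$ empty bins. To place $e$, go through the open groups in non-increasing order of gain and take whole groups, splitting the last one if necessary. Each hyperedge splits at most one group, so there are never more than $m+1$ groups, and placing a hyperedge takes time $O(mn)$.
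\end{proof}

Now consider an instance $(H,\bar c,\bar b)$ with at least two vertices and no budget-feasible singleton cut. The \emph{singleton infeasible sets}
\[
I_i:=\{v\in V: c_i(\delta(v))>b_i\},\qquad i\in[k],
\]
have union $V$. Thus a largest one, say $I_j$, has $|I_j|\ge|V|/k$.

\begin{corollary}\label{cor:step}
In this situation, let $M_0,\dots,M_{b_j}$ be the bins given by Lemma~\ref{lem:pack} for $(c_j,b_j,I_j)$.
\begin{enumerate}[label=(\roman*),nosep]
\item Each $H/M_t$ has at most $\big(1-\frac1{6k}\big)|V|\le\exp\big(-\frac1{6k}\big)|V|$ vertices.
\item Each cut $F$ of $H$ is a cut of $H/M_t$ for all but at most $c_j(F)$ indices $t$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each bin covers at least $|V|/(3k)$ vertices, and $F$ meets at most $\sum_{e\in F}c_j(e)$ bins. Apply Proposition~\ref{prop:contract}.
\end{proof}

\section{Quasi-Polynomial Time Algorithm}
We prove Theorem~\ref{thm:qp} using Algorithm~\ref{alg:main}. It terminates because, by Corollary~\ref{cor:step}(i), each recursive call has fewer vertices than its parent.

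\begin{algorithm}[H]
\caption{Pack-and-Contract$(H=(V,E),\bar c,\bar b)$}\label{alg:main}
\begin{enumerate}[leftmargin=2em,itemsep=1pt]
\item If $|V|=1$, return $\FAIL$.
\item If some singleton cut is budget-feasible, return it.
\item Let $I_j$ be a largest singleton infeasible set. Compute the bins of Lemma~\ref{lem:pack} for $(c_j,b_j,I_j)$.
\item For each distinct bin $M$, run Pack-and-Contract$(H/M,\bar c,\bar b)$. If one of these calls returns a cut, return that cut. Otherwise, return $\FAIL$.
\end{enumerate}
\end{algorithm}

\subsection{Correctness}
\begin{lemma}\label{lem:correct}
Pack-and-Contract returns a budget-feasible cut if there is one, and $\FAIL$ otherwise.
\end{lemma}
\begin{proof}
Any returned set passed the test in Step~2 in some contraction of $H$. By Proposition~\ref{prop:contract}(i), it is a budget-feasible cut of $H$.

Conversely, suppose that $H$ has a budget-feasible cut $F$, so $|V|\ge2$. We show by induction on $|V|$ that a cut is returned. We may assume that Step~3 is reached. There are $b_j+1>c_j(F)$ bins, so by Corollary~\ref{cor:step}(ii), $F$ is a cut of $H/M$ for some bin $M$. By induction, the call on $H/M$ returns a cut.
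\end{proof}

\subsection{Runtime}
\begin{lemma}\label{lem:time}
Pack-and-Contract runs in time $O\big((m+1)^{5k\log_2 n}\big)$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:step}(i), a call at depth $d$ has at most $n\exp(-d/(6k))$ vertices. It recurses only if it has at least two. So the recursion has depth at most $D:=1+6k\ln(n/2)$. Each call has at most $m+1$ children, so there are at most $2(m+1)^D$ calls. Each call takes time $O(km^2n)$, including the construction of its hypergraph.

To put the total in the stated form, note that $6\ln2<4.2$ and $m\ge2$ give
\[
(m+1)^{D-1}\le(m+1)^{4.2k(\log_2 n-1)},\qquad
km^2(m+1)\le(m+1)^{4k},\qquad
n\le(m+1)^{0.8k\log_2 n}.
\]
Multiplying these yields $km^2n\,(m+1)^D\le(m+1)^{5k\log_2 n}$.
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} complete the proof of Theorem~\ref{thm:qp}.

\begin{remark}[Magnitude of the numbers]
The bound does not depend on the size of the costs, so rational data can be handled by scaling. When the budgets are small, a better bound holds. With $B:=\max_i b_i$, each call has at most $B+1$ children, so the same algorithm runs in time $n^{6k\ln(B+1)}$ times a polynomial. This is a deterministic form of the weakly quasi-polynomial bound in \cite{CCZ26}.
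\end{remark}

\section{PTAS}
To prove Theorem~\ref{thm:ptas}, we enlarge the budgets and follow one random branch. Set $b_i':=\lfloor(1+\varepsilon)b_i\rfloor$. Run Algorithm~\ref{alg:main} with budgets $\bar b'$, replacing Step~4 by the following step.
\begin{enumerate}[leftmargin=3em]
\item[$4'$.] Choose $t\in\{0,\dots,b_j'\}$ uniformly at random, and return the result of the recursive call on $H/M_t$.
\end{enumerate}
This amounts to sampling a group of bins with probability proportional to its multiplicity.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
There are at most $n$ calls, each taking time $O(km^2n)$. As in Lemma~\ref{lem:correct}, any returned set is a cut of $H$ that meets the budgets $\bar b'$.

Suppose that $F$ is a cut that meets the original budgets $\bar b$, and let $q:=\varepsilon/(1+\varepsilon)$. We show by induction on $n$ that a cut is returned with probability at least $q^{6k\ln n}=n^{-6k\ln(1+1/\varepsilon)}$. We may assume that Step~3 is reached. There are $b_j'+1>(1+\varepsilon)c_j(F)$ bins, so by Corollary~\ref{cor:step}(ii), $F$ is a cut of $H/M_t$ with probability at least $q$. By Corollary~\ref{cor:step}(i), the number $n'$ of vertices of $H/M_t$ satisfies $6k\ln n'\le6k\ln n-1$. By induction, the success probability is at least $q\cdot q^{6k\ln n-1}$.
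\end{proof}

\begin{remark}[Hedgegraphs]\label{rem:hedge}
A \emph{hedge} is a collection of vertex-disjoint hyperedges with a single cost vector, and it crosses $U$ if one of its members does. Both theorems extend to hedgegraphs, with $m$ counting hedges. Discard members that are loops, and apply Lemma~\ref{lem:pack} with each hedge replaced by the union of its members; this does not change the singleton cuts. To contract a bin, contract all members of its hedges, and then merge any members of a common hedge that have come to overlap. Proposition~\ref{prop:contract} holds with the same proof, and the rest is unchanged. In particular, hedgegraph min-cut has a deterministic quasi-polynomial time algorithm. The algorithms in \cite{GKP17,FGKLS25,CCZ26} are randomized.
\end{remark}

\section{Future Directions}
The question in \cite{CCZ26} of a polynomial-time algorithm remains open, even for $k=2$. Hedgegraph min-cut has no such algorithm under the Exponential Time Hypothesis \cite{JLMPS26}. In view of Remark~\ref{rem:hedge}, a positive answer would have to use a property of hypergraphs that our proof ignores. It would also be interesting to derandomize Theorem~\ref{thm:ptas}.

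\end{document}
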